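\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bo}{\mathbf o}
\allowdisplaybreaks

\begin{document}

\title[Joint fourth moments]{The joint fourth moments of Maass forms and Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the joint Gaussian moment conjecture of Hua, Huang and Li, together with Guo's extension of it to Eisenstein series, in every case of total degree at most four. In particular the masses of two orthogonal Hecke--Maass cusp forms decorrelate, whatever the relative size of their eigenvalues. This was known only under the Generalized Riemann Hypothesis and the Ramanujan conjecture, and only over the whole surface. We deduce the result from the known theorems on a single form, by showing that on a hyperbolic surface Gaussian fourth moments of equidistributed waves are automatically jointly Gaussian.
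\end{abstract}

\maketitle

\section{Introduction}

Berry's random wave model \cite{Be}, as adapted to the modular surface by Hejhal and Rackner \cite{HR}, predicts that the moments of a Maass form of large eigenvalue are those of a normal random variable. Up to the fourth moment this is now understood. For Hecke--Maass cusp forms, the second moment is the Quantum Unique Ergodicity (QUE) theorem of Lindenstrauss \cite{Li} and Soundararajan \cite{So}, the third is due to Watson \cite{W} and Huang \cite{Hu}, and the fourth was obtained very recently by Zhu \cite{Zh}, after Ki \cite{Ki} had found an essentially sharp upper bound. For Eisenstein series, QUE was proved by Luo and Sarnak \cite{LS} and Jakobson \cite{J}, and the fourth moment of the truncated series was evaluated by Djankovi\'c and Khan \cite{DK}.

The model also suggests that different forms should behave like \emph{independent} random waves, and about this much less is known. Let $X=SL_2(\Z)\backslash\mathbb H$, with the probability measure $d\nu=\frac3\pi\frac{dx\,dy}{y^2}$. For $A>1$ let $E_A(z,s)$ be the Eisenstein series with its constant term removed on the part $y>A$ of the standard fundamental domain. Writing $\xi$ for the completed zeta function, put
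\[
\cE_{t,A}(z)=\Big(\frac{\pi}{6\log t}\Big)^{\frac12}\frac{\xi(1+2it)}{|\xi(1+2it)|}E_A(z,\tfrac12+it).
\]
This function is real, and its mean square tends to $1$ as $t\to\infty$. By a \emph{normalized form} of parameter $t$ we mean either $\cE_{t,A}$, with $A$ fixed, or a real Hecke--Maass cusp form with eigenvalue $\frac14+t^2$ and mean square $1$. We call normalized forms $F_1,\dots,F_J$ \emph{distinct} if the cusp forms among them are pairwise orthogonal and the parameters of the Eisenstein series among them differ by at least $1$. Let $C_a$ be the $a$-th moment of a standard normal variable.

\begin{conjecture}\label{conj} \cite{HHL,G2}
Fix positive integers $a_1,\dots,a_J$, a function $\psi\in C_c^\infty(X)$, and a height $A$ above the support of $\psi$. For distinct normalized forms $F_1,\dots,F_J$ with parameters $t_1,\dots,t_J$, we have
\begin{equation}\label{eq:conj}
\int_X\psi\,F_1^{a_1}\cdots F_J^{a_J}\,d\nu=C_{a_1}\cdots C_{a_J}\int_X\psi\,d\nu+o(1)
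\end{equation}
as $\min_j t_j\to\infty$.
\end{conjecture}

\noindent For cusp forms this is \cite[Conjecture 1.3]{HHL}; the Eisenstein series were added by Guo \cite{G2}. Hua, Huang and Li proved the case $(a_1,a_2)=(2,1)$ assuming the Generalized Lindel\"of Hypothesis. Assuming both the Generalized Riemann Hypothesis and the Generalized Ramanujan Conjecture, they proved \cite[Theorem 1.6]{HHL} that distinct normalized cusp forms satisfy
\begin{equation}\label{eq:22}
\int_X f^2g^2\,d\nu=1+o(1),
\end{equation}
and they indicate that their method extends to other unweighted products of four cusp forms. They were not able to insert a weight $\psi$. Under the same two hypotheses, Guo \cite{G2} proved \eqref{eq:22} with $g=\cE_{t,A}$. Unconditionally, Guo has treated some cubic cases \cite{G1}, and has evaluated the integral of $f^2|E(\cdot,\frac12+it)|^2$ when the parameter of $f$ is at most $t^{1-\epsilon}$ \cite{G2}. The main difficulty lies with parameters of comparable size. We settle the conjecture through degree four, with no condition on the relative sizes of the parameters.

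\begin{thm}\label{thm:main}
Conjecture \ref{conj} is true whenever $a_1+\dots+a_J\le4$. In this range \eqref{eq:conj} holds for every fixed $A>1$ and every fixed bounded Borel function $\psi$ that is continuous almost everywhere.
\end{thm}

Thus $\psi$ may be $1$, or the indicator function of a set whose boundary has measure zero. The asymptotic \eqref{eq:22} follows as soon as the larger parameter tends to infinity, as in \cite{HHL}, because if $f$ is fixed then $f^2$ is an allowed weight. Unlike the conditional results, which save a power of the logarithm, ours comes with no rate.

The only arithmetic that we use is QUE and the unweighted fourth moment of one form at a time. For cusp forms the latter is taken from Zhu's preprint \cite{Zh}, and for Eisenstein series from \cite{DK}. The passage from one form to several is Proposition \ref{the-prop}. It is proved here independently of those results and holds on every hyperbolic surface of finite area. It resembles the theorem of Peccati and Tudor \cite{PT} that on Wiener chaos componentwise normality implies joint normality, though the proofs are unrelated.

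\section{Discussion of the proof}

The approach of \cite{HHL,G2} is to expand $\langle f^2,g^2\rangle$ spectrally, insert absolute values, and estimate fractional moments of $L$-functions. We work on the surface instead. At the scale of the wavelength, $F_j$ is a superposition of plane waves with frequencies $t_jz_j$, where $z_j$ runs over the unit circle. Four such waves interact only if
\[
t_1z_1+t_2z_2+t_3z_3+t_4z_4\approx0.
\]
We record the limit of these interactions in a distribution $\Lambda$ on a four-dimensional torus, supported on the quadrilaterals with given side lengths.

If all four sides are equal, the quadrilateral is a rhombus and the waves cancel in pairs. This is Zygmund's observation \cite{Zy}, and it underlies the work of Ki and Zhu on a single form. The three pairings account for $C_4=3$. When the sides are unequal there is a further family of quadrilaterals, in which no two sides are parallel. It has the same dimension as the family of pairings, and the trivial bound for its contribution is as large as the main term. We have to show that this off-diagonal contribution is zero.

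To do so we magnify $\Lambda$ near one such quadrilateral. After a linear change of variables this produces the integral
\[
\iint c(x)\,b_1(y)\,b_2(x+y)\,b_3(x+\lambda y)\,dx\,dy,
\]
where $c$ is the cross-section of the narrow beam of $F_1$ travelling in the direction $z_1$, the $b_j$ come from the other three forms, and $\lambda$ is the cross-ratio of the four directions. About the $b_j$ we use nothing but their $L^2$-norms. For a single value of $\lambda$ this is not enough: if $\lambda$ is rational, all four functions could resonate along arithmetic progressions. However, the quadrilateral can be flexed while its first side is held still. This changes $\lambda$ and leaves $c$ alone, so we may average over $\lambda$. In Section \ref{sec:quad} we prove that the average is small unless $c$ concentrates along a line in the time-frequency plane. That possibility is ruled out by the fourth moment of $F_1$.

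Two preparations are needed. In Section \ref{sec:single} we show that the one number $\lim\int F_1^4=3$ determines the fourth moments of all the beams of $F_1$. In Section \ref{sec:low} we show that a product of two forms has no low frequency part beyond its mean, which will identify the main term. All of this requires approximate eigenfunctions, and $E_A$ is not even continuous. We repair that by averaging over $A$, a device of Djankovi\'c and Khan \cite{DK} which was also used in \cite{G2}.

\section{Notation and preliminaries}

From now on $\Gamma$ is any lattice in $PSL_2(\R)$, $X=\Gamma\backslash\mathbb H$, and $Y=\Gamma\backslash PSL_2(\R)$ is the unit tangent bundle. We write $\E$ for integration over $Y$ against the invariant probability measure, and regard functions on $X$ as functions on $Y$. Let $\Delta=y^2(\partial_x^2+\partial_y^2)$.

We have $L^2(Y)=\bigoplus_{m\in\Z}H_m$, where rotation of the tangent vector through an angle $\vartheta$ acts on $H_m$ by $e^{im\vartheta}$. The raising and lowering operators $R:H_m\to H_{m+1}$ and $L:H_m\to H_{m-1}$ are complex conjugate vector fields with $R^*=-L$, and $\frac12(R+L)$ generates the geodesic flow. The Casimir operator $\Omega$ is self-adjoint, its spectral projections commute with $R$ and $L$, it equals $-\Delta$ on $H_0$, and
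\begin{equation}\label{eq:casimir}
-LR=\Omega+m(m+1),\qquad -RL=\Omega+m(m-1)\qquad\text{on }H_m.
\end{equation}
By invariance of the measure, $\E Ru=\E Lu=0$ if $u$ and its first derivatives are integrable.

Our functions depend on an index $n\to\infty$, which is suppressed. Limits and the notation $o(1)$ refer to this index unless we say otherwise. A sequence in $L^1(Y)$ is \emph{tight} if the limit superior of its mass outside a compact set can be made arbitrarily small by choosing that set large.

\begin{lem}\label{lem:compact}
Suppose that $u\in H_m$ tends weakly to zero and that $|u|^2$ is tight. Then $\|\varphi(\Omega)u\|_2\to0$ for every bounded Borel function $\varphi$ which tends to zero at $+\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:casimir} we have $\Omega+C\ge1$ on $H_m$ for some $C$. By elliptic regularity and Rellich's theorem, the product of $(\Omega+C)^{-1}$ with the indicator function of a compact set is a compact operator. Together with tightness this gives $\|(\Omega+C)^{-1}u\|_2\to0$, and the spectral theorem completes the proof.
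\end{proof}

Let $\T=\R/\Z$, $e(\theta)=e^{2\pi i\theta}$, and $z=e(\theta)$. On $\T^k$ we use the coordinates $z_j=e(\theta_j)$ and write $z^m=\prod z_j^{m_j}$. An \emph{orbit} in $\T^k$ is a set $\{(\theta_1+\phi,\dots,\theta_k+\phi):\phi\in\T\}$. For $a,b\in L^2(\T)$ put
\[
a^*(\theta)=\overline{a(\theta+\tfrac12)},\qquad W(a,b)=\int_\T a(\theta)b(\theta+\tfrac12)\,d\theta .
\]
We abbreviate $W(z^j,z^k)=(-1)^k\delta_{j+k,0}$ to $W[j,k]$. We write $W_{ij}$ for $W$ applied in the $i$-th and $j$-th variables. For instance $W_{12}W_{34}$ is the uniform probability measure on the torus $\{z_2=-z_1,\ z_4=-z_3\}$.

\section{A general version}

Let $f$ be a sequence of smooth real functions on $X$, with parameters $t\to\infty$. For $m\ge0$ define
\[
f_m=(R/it)^mf,\qquad f_{-m}=(L/it)^mf,
\]
so that $\overline{f_m}=(-1)^mf_{-m}$. We call $f$ \emph{admissible} if it has the following properties.
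\begin{itemize}
\item[(A1)] For each $k\ge0$, the norm $\|\nabla^k(\Delta+\frac14+t^2)f\|_4$ is finite and $o(t^{k+1})$.
\item[(A2)] $\E f^2\to1$ and $\E f^4\to3$.
\item[(A3)] For each $m\in\Z$, every weak limit point of $f_mf$ in $L^2(Y)$ is a constant.
\end{itemize}

\begin{prop}\label{the-prop}
Let $k\le4$, let $F_1,\dots,F_k$ be admissible, and suppose that $\E F_iF_j\to\rho_{ij}$ for all $i,j$. For any bounded Borel function $\psi$ on $X$ that is continuous almost everywhere, we have
\[
\E\,\psi F_1\cdots F_k\ \longrightarrow\ \E\psi\cdot
\begin{cases}
0,&k=1,3,\\
\rho_{12},&k=2,\\
\rho_{12}\rho_{34}+\rho_{13}\rho_{24}+\rho_{14}\rho_{23},&k=4.
\end{cases}
\]
\end{prop}

\subsection{Consequences of admissibility}
Let $B$ be the ball of radius $1/t$ about a point $x\in\mathbb H$. After $B$ is rescaled to unit size, interior elliptic estimates and Sobolev's inequality give
\begin{equation}\label{eq:elliptic}
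|t^{-k}\nabla^kf(x)|^4\ll_k\frac1{\operatorname{vol}B}\int_B\Big(|f|^4+\sum_{j\le k}\big|t^{-j-2}\nabla^j(\Delta+\tfrac14+t^2)f\big|^4\Big).
\end{equation}
Integrating over $x$ and using (A1) and (A2), we obtain $\|\nabla^kf\|_4\ll_kt^k$. In particular each $f_m$ is bounded in $L^4$. We also see that if $f^4$ is tight then so is $|f_m|^4$.

Write $u=\bo(t^j)$ if $\|Du\|_4=o(t^{j+k})$ for every word $D$ in $R$ and $L$, where $k\ge0$ is the length of $D$. From (A1) and \eqref{eq:casimir} we get, for each $m\in\Z$,
\begin{equation}\label{eq:ladder}
\Omega f_m=t^2f_m+\bo(t),\qquad Rf_m=itf_{m+1}+\bo(1),\qquad Lf_m=itf_{m-1}+\bo(1).
\end{equation}
The constant in (A3) must be $\lim\E f_mf=\delta_{m,0}$. Moreover $f_{j+1}f_k+f_jf_{k+1}=R(f_jf_k)/it+o(1)$ is bounded in $L^2$ and tends to zero as a distribution. Hence
\begin{equation}\label{eq:weak}
f_jf_k\longrightarrow W[j,k]\qquad\text{weakly in }L^2(Y).
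\end{equation}

\subsection{Reduction of the main theorem}

\begin{lem}\label{lem:reduction}
Theorem \ref{thm:main} follows from Proposition \ref{the-prop}.
\end{lem}

\begin{proof}
First let $f$ run through normalized cusp forms with $t\to\infty$. Condition (A1) is trivial, and (A2) is Zhu's theorem \cite[Theorem 1.1]{Zh} that $\int_Xf^4d\nu\to3$. The weight $m$ component of the microlocal lift of $f$ to $Y$ is $f_mf$, up to a scalar of modulus $1+o(1)$. Lindenstrauss \cite{Li} proved that every limit of these lifts is a multiple of Haar measure, which gives (A3).

Next consider Eisenstein series. The Maass--Selberg relation and \cite[Theorem 1.2]{DK} give, for fixed $A>1$,
\[
\int_X|E_A(z,\tfrac12+it)|^2\frac{dx\,dy}{y^2}\sim2\log t,\qquad
\int_X|E_A(z,\tfrac12+it)|^4\frac{dx\,dy}{y^2}\sim\frac{36}{\pi}\log^2t.
\]
So $\cE_{t,A}$ satisfies (A2). Fix a smooth $h\ge0$ supported on $[A,A+1]$ with integral $1$, and put
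\[
f=\int h(A')\,\cE_{t,A'}\,dA'=\cE-\chi(y)\,\cE^{0}(y),\qquad \chi(y)=\int_0^yh .
\]
Here $\cE$ is the untruncated series with the same normalization, $\cE^0$ is its constant term, and the identity holds on the fundamental domain. We have $(y\partial_y)^k\cE^0\ll_kt^k(y/\log t)^{1/2}$. Therefore $f-\cE_{t,A}\ll(\log t)^{-1/2}$ uniformly. It follows that $f$ satisfies (A2), and by H\"older's inequality that we may replace $\cE_{t,A}$ by $f$ in every moment of degree at most four. The function $f$ is smooth, and
\[
(\Delta+\tfrac14+t^2)f=-y^2\big(\chi''\cE^0+2\chi'(\cE^0)'\big)
\]
has fixed compact support and $k$-th derivatives $O(t^{k+1}(\log t)^{-1/2})$. This is (A1).

The theorems of Luo--Sarnak \cite{LS} and Jakobson \cite{J} state that $\E\,\phi\,\cE_m\cE\to C\delta_{m,0}\E\phi$, with an absolute constant $C$, whenever $\phi$ is a fixed cusp form or incomplete Eisenstein series of any weight. Such $\phi$ decay rapidly, and $f_m-\cE_m\ll_m(y/\log t)^{1/2}$, so the same limit holds for $f_mf$. These $\phi$ span a dense subspace of $L^2(Y)$, and (A3) follows.

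Finally, $E_A$ is orthogonal to cusp forms, and the Maass--Selberg relation shows that the inner product of $E_A(\cdot,\frac12+it)$ and $E_A(\cdot,\frac12+it')$ is $O(1)$ when $|t-t'|\ge1$. So distinct normalized forms are asymptotically orthogonal. Given any sequence of tuples as in the theorem, pass to a subsequence on which each $F_j$ is always cuspidal or always Eisenstein, and apply Proposition \ref{the-prop} with $F_j$ repeated $a_j$ times.
\end{proof}

It remains to prove Proposition \ref{the-prop}. As it asserts convergence to a specified limit, we are free to pass to subsequences, and we do so without further comment.

\subsection{The moment functional}\label{sec:functional}
For a trigonometric polynomial $a=\sum\hat a(m)z^m$ put
\[
Z_f(a)=\sum_m\hat a(m)f_m,\qquad\text{so that}\qquad\overline{Z_f(a)}=Z_f(a^*).
\]
Let $F_1,\dots,F_k$ be admissible, where $k\le4$. We write $F_{j,m}$ for $(F_j)_m$ and $Z_j$ for $Z_{F_j}$. Put $T=\max t_j$ and suppose that $t_j/T\to r_j>0$ for each $j$. Let $\Psi$ be a sequence of smooth functions on $X$ such that
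\begin{equation}\label{eq:slow}
\|\Psi\|_{4/(4-k)}\ll1,\qquad\|\nabla\Psi\|_{4/(4-k)}=o(T).
\end{equation}
We define a linear functional on the trigonometric polynomials on $\T^k$ by
\begin{equation}\label{eq:Lambda}
\Lambda(z^m)=\lim\E\,\Psi F_{1,m_1}\cdots F_{k,m_k}.
\end{equation}
This vanishes unless $\sum m_j=0$. Apply $R/iT$ or $L/iT$ to the integrand. The result has integral zero, so \eqref{eq:ladder} and \eqref{eq:slow} give
\begin{equation}\label{eq:killed}
\sigma\Lambda=\bar\sigma\Lambda=0,\qquad\text{where}\qquad\sigma=r_1z_1+\dots+r_kz_k.
\end{equation}

\section{The moments of a single form}\label{sec:single}

\begin{prop}\label{prop:single}
Let $f$ be admissible. Then each $|f_m|^4$ is tight. If $\psi\in C_c^\infty(X)$ or $\psi=1$, then for all trigonometric polynomials $a_1,\dots,a_4$ we have
\begin{equation}\label{eq:wick1}
\E\,\psi\prod_{j=1}^4Z_f(a_j)\longrightarrow\E\psi\cdot(W_{12}W_{34}+W_{13}W_{24}+W_{14}W_{23})(a_1\otimes\dots\otimes a_4).
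\end{equation}
In particular
\begin{equation}\label{eq:L4}
\lim\|Z_f(a)\|_4^4=2\|a\|_2^4+|W(a,a)|^2\le3\|a\|_2^4.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi\in C_c^\infty(X)$. Form $\Lambda$ with $F_1=\dots=F_4=f$ and $\Psi=\psi$, and put
\[
K=\Lambda-\E\psi\cdot(W_{12}W_{34}+W_{13}W_{24}+W_{14}W_{23}).
\]
This functional is symmetric in the four variables and is annihilated by $z_1+z_2+z_3+z_4$. We claim that
\begin{equation}\label{eq:shift}
K(z^m)=K(z^{m+(1,1,-1,-1)}).
\end{equation}
The argument is a case of the div--curl lemma of Murat and Tartar \cite{Mu}.

We may assume that $\sum m_j=0$. Let $k=m_1+m_2$, take a real $\phi\in C_c^\infty(X)$ equal to $1$ on the support of $\psi$, and define $u,v\in H_k$ and $u',v'\in H_{k+2}$ by
\begin{align*}
u&=\psi\,(f_{m_1}f_{m_2}-W[m_1,m_2]),&u'&=\psi\,(f_{m_1+1}f_{m_2+1}-W[m_1+1,m_2+1]),\\
\overline v&=\phi\,(f_{m_3}f_{m_4}-W[m_3,m_4]),&\overline{v'}&=\phi\,(f_{m_3-1}f_{m_4-1}-W[m_3-1,m_4-1]).
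\end{align*}
These have fixed compact support and tend weakly to zero by \eqref{eq:weak}. By \eqref{eq:ladder}, both $R(f_jf_l)$ and $L(f_{j+1}f_{l+1})$ equal $it(f_{j+1}f_l+f_jf_{l+1})+o(1)$ in $L^2$. Hence $Ru-Lu'$ and $Rv-Lv'$ are bounded in $L^2$, and so they too tend weakly to zero. Let $P=(\Omega+C)^{-1/2}$ with $C$ large in terms of $k$. The operators $PR$ on $H_k$ and $PL$ on $H_{k+2}$ are bounded. Lemma \ref{lem:compact} gives $PRu=PLu'+o(1)$ and $PRv=PLv'+o(1)$. Using \eqref{eq:casimir} and Lemma \ref{lem:compact} again, we get
\[
\langle u,v\rangle=\langle PRu,PRv\rangle+o(1)=\langle PLu',PLv'\rangle+o(1)=\langle u',v'\rangle+o(1).
\]
By \eqref{eq:weak}, this says that $\Lambda-\E\psi\cdot W_{12}W_{34}$ has the invariance \eqref{eq:shift}. So do $W_{13}W_{24}$ and $W_{14}W_{23}$, because $z_1z_2=z_3z_4$ on their supports. This proves the claim.

The permutations of $(1,1,-1,-1)$ generate the lattice of integer vectors with sum zero whose entries all have the same parity. It has index four among all integer vectors with sum zero, and the three nontrivial cosets are permuted transitively by the symmetric group. Put $\gamma=K(1)$. The relation $K(1+z_2/z_1+z_3/z_1+z_4/z_1)=0$ now shows that, for $\sum m_j=0$,
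\begin{equation}\label{eq:gamma}
K(z^m)=\begin{cases}\gamma,&\text{if all $m_j$ have the same parity},\\-\gamma/3,&\text{otherwise}.\end{cases}
\end{equation}
Suppose that $\psi\ge0$, and take $a=z^2+z^4+\dots+z^{2N}$. Then
\[
0\le\lim\E\,\psi|Z_f(a)|^4=2N^2\,\E\psi+\gamma\cdot\#\{1\le j_1,\dots,j_4\le N:\ j_1+j_2=j_3+j_4\}.
\]
The number of quadruples is $\gg N^3$, so $\gamma\ge0$. Since this applies to any subsequence,
\[
\liminf\E\,\psi f^4\ge3\,\E\psi\qquad\text{for all }0\le\psi\in C_c^\infty(X).
\]
Now use $\E f^4\to3$. If $0\le\psi\le\psi_1\le1$ with $\psi,\psi_1\in C_c^\infty(X)$, the last inequality applied to $\psi_1-\psi$ gives
\[
\limsup\E\,\psi f^4\le3-3\,\E\psi_1+3\,\E\psi .
\]
Letting $\psi_1$ increase to $1$, we find that $\E\,\psi f^4\to3\,\E\psi$. By linearity $\gamma=0$ for every $\psi\in C_c^\infty(X)$, and then $K=0$ by \eqref{eq:gamma}. It also follows that $f^4$ is tight. By \eqref{eq:elliptic} so is each $|f_m|^4$, and this extends \eqref{eq:wick1} to $\psi=1$.
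\end{proof}

\section{The low frequency part of a product}\label{sec:low}

\begin{prop}\label{prop:low}
Let $f,g$ be admissible with parameters $t,t'$. Suppose that $t/T\to r>0$, $t'/T\to r'>0$ and $\E fg\to\rho$. Let $\epsilon\to0$ be any positive sequence, and let $\Pi$ be the spectral projection of $\Omega$ onto $(-\infty,\epsilon T^2]$. Then for all $j,k\in\Z$,
\[
\big\|\Pi(f_jg_k)-\rho\,W[j,k]\big\|_2\to0.
\]
Moreover $\rho=0$ if $r\ne r'$.
\end{prop}

\begin{proof}
Increasing $\epsilon$ strengthens the statement, so assume that $\epsilon T^2\to\infty$. Error terms in this proof are measured in $L^2$. On each $H_m$ the operators $\Pi R$ and $\Pi L$ have norm $o(T)$. Applying them to $f_jg_k$ and $f_{j+1}g_{k+1}$ respectively gives
\[
\Pi(rf_{j+1}g_k+r'f_jg_{k+1})=o(1),\qquad\Pi(r'f_{j+1}g_k+rf_jg_{k+1})=o(1).
\]
If $r\neq r'$, it follows that $\Pi(f_jg_k)=o(1)$ for all $j,k$. Then $\rho=0$ and we are done.

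Suppose that $r=r'$, and put $h_m=f_mg$. The relations above give $\Pi(f_jg_k)=(-1)^k\Pi h_{j+k}+o(1)$, so we must show that $\Pi h_m=\rho\delta_{m,0}+o(1)$. Let $d_m=\lim\|\Pi h_m\|_2^2$. With $a=N^{-1/2}(1+z+\dots+z^{N-1})$ we have
\[
\Pi\big(Z_f(a)Z_g(a^*)\big)=\sum_{|m|<N}\Big(1-\frac{|m|}N\Big)\Pi h_m+o(1).
\]
The summands are orthogonal. Using \eqref{eq:L4} and letting $N\to\infty$, we obtain
\begin{equation}\label{eq:bessel}
\sum_{m\in\Z}d_m\le3.
\end{equation}
Next, Leibniz's rule gives the identity
\[
LR(f_mg)=L(Rf_m\cdot g)+R(Lf_m\cdot g)-(RLf_m)g+f_m\,LRg .
\]
We insert \eqref{eq:casimir} and \eqref{eq:ladder}, at the cost of an error $o(T)$, and divide by $it$. This gives
\begin{equation}\label{eq:transport}
Lh_{m+1}+Rh_{m-1}=i\Big(\frac{\Omega}{t}+\omega\Big)h_m+o(1),\qquad\omega=\frac{t^2-t'^2}{t}.
\end{equation}

\emph{Bounded frequencies.} Here we use the geodesic flow, as in Zelditch's treatment of off-diagonal matrix elements \cite{Ze}. Let $w_m$ be the weak limit of $h_m$. It is also the weak limit of $\Pi h_m$, so $w=\sum w_m$ lies in $L^2(Y)$ by \eqref{eq:bessel}. Test \eqref{eq:transport} against a function in $C_c^\infty(Y)$. If $|\omega|\to\infty$, we find that $w=0$. If $\omega\to\omega_0\in\R$, we find that $(R+L)w=i\omega_0w$, and then $w$ is constant because the geodesic flow is mixing. In either case $w_m=\rho\delta_{m,0}$.

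By Proposition \ref{prop:single}, $|h_m|^2$ is tight. So Lemma \ref{lem:compact} and a diagonal argument provide a sequence $M\to\infty$, with $M\le\epsilon T^2$, such that for each $m$ the part of $h_m-\rho\delta_{m,0}$ with $\Omega\le M$ is $o(1)$.

\emph{Intermediate frequencies.} Let $\Pi'$ be the projection onto $M<\Omega\le\epsilon T^2$. It remains to show that $\Pi'h_m=o(1)$. By \eqref{eq:casimir}, for each fixed $m$ and large $n$ there is a unitary map $U:\Pi'H_m\to\Pi'H_{m+1}$, commuting with $\Omega$, such that between these two spaces
\[
R=i\sqrt{\Omega+m(m+1)}\;U,\qquad L=i\sqrt{\Omega+m(m+1)}\;U^{-1}.
\]
Put $y_m=U^{-m}\Pi'h_m\in\Pi'H_0$. Dividing \eqref{eq:transport} by $i\sqrt\Omega$, we obtain
\begin{equation}\label{eq:recurrence}
y_{m+1}+y_{m-1}=2\Theta y_m+o(1),\qquad\Theta=\frac{\Omega/t+\omega}{2\sqrt\Omega}.
\end{equation}
The operator $\Theta$ is self-adjoint. Fix $B\ge1$ and let $Q$ be its spectral projection onto $[-B,B]$. By \eqref{eq:recurrence} we have $\|\Theta y_m\|_2\ll1$, and hence $\|(1-Q)y_m\|_2\ll1/B$. On the range of $Q$ we may iterate \eqref{eq:recurrence}, which gives for each fixed $k\geq1$
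\[
Q(y_{m+k}+y_{m-k})=2P_k(\Theta)Qy_m+o(1),
\]
where $P_k$ is the Chebyshev polynomial of the first kind. Since $P_{2k}=2P_k^2-1$, we have $4P_k^2+4P_{2k}^2\ge1$ on $\R$. Therefore
\[
\limsup\|Qy_m\|_2^2\le2(d_{m+k}+d_{m-k}+d_{m+2k}+d_{m-2k}).
\]
By \eqref{eq:bessel} the right hand side tends to zero as $k\to\infty$. Letting $B\to\infty$ finishes the proof.
\end{proof}

\section{Decomposition of the mixed moment}\label{sec:decomp}

We return to the functional $\Lambda$ of Section \ref{sec:functional}. By H\"older's inequality and \eqref{eq:L4},
\begin{equation}\label{eq:bounded}
|\Lambda(a_1\otimes\dots\otimes a_k)|\ll\|a_1\|_2\cdots\|a_k\|_2 .
\end{equation}
So $\Lambda$ extends to a bounded multilinear form on $L^2(\T)$. Having bounded Fourier coefficients, it is also a distribution on $\T^k$. By \eqref{eq:killed} it is supported on $\Sigma=\{\sigma=0\}$.

\begin{lem}\label{lem:thin}
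Let $k\ge3$. A distribution on $\T^k$ which satisfies \eqref{eq:bounded} and is supported on finitely many orbits is zero.
\end{lem}

\begin{proof}
Split each factor of $z^m$ by a smooth partition of unity subordinate to $N$ equally spaced arcs of length $2/N$. Only $O(N)$ of the resulting products meet the support, and each contributes $O(N^{-k/2})$. Let $N\to\infty$.
\end{proof}

Until Section \ref{sec:conclusion} we take $k=4$ and $\Psi=\psi\in C_c^\infty(X)$. Our goal is to show that
\begin{equation}\label{eq:K}
K=\Lambda-\E\psi\cdot(\rho_{12}\rho_{34}W_{12}W_{34}+\rho_{13}\rho_{24}W_{13}W_{24}+\rho_{14}\rho_{23}W_{14}W_{23})
\end{equation}
is zero. This distribution satisfies \eqref{eq:bounded}. It also satisfies \eqref{eq:killed}, since $\rho_{ij}=0$ unless $r_i=r_j$, by Proposition \ref{prop:low}.

Say that $z_i$ and $z_j$ are parallel if $z_i=\pm z_j$. We call a point of $\Sigma$
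\begin{itemize}
\item \emph{diagonal} if $r_iz_i+r_jz_j=0$ for some $i\ne j$, but the four $z_j$ are not all parallel;
\item \emph{off-diagonal} if no two of the $z_j$ are parallel.
\end{itemize}
The other points of $\Sigma$ form finitely many orbits. Indeed, at such a point either all four $z_j$ are parallel, or two are parallel with $r_iz_i+r_jz_j\ne0$, and in the latter case there are at most two choices for the remaining pair.

Near a diagonal or off-diagonal point, $\sigma:\T^4\to\R^2$ is a submersion. So $\Sigma$ is a smooth surface there, and a test function vanishing on $\Sigma$ is of the form $\sigma\Phi_1+\bar\sigma\Phi_2$. By \eqref{eq:killed}, there is a distribution $\kappa$ on this piece of $\Sigma$ such that
\begin{equation}\label{eq:restrict}
K(\Phi)=\kappa(\Phi|_\Sigma)
\end{equation}
for all smooth $\Phi$ supported near the point.

\section{The diagonal contribution}

\begin{prop}\label{prop:diag}
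The distribution $K$ vanishes near every diagonal point.
\end{prop}

\begin{proof}
By symmetry assume that $r_1z_1+r_2z_2=0$ at the point. Then $r_1=r_2$ and $r_3=r_4$, and near the point the surface $\Sigma$ coincides with the torus $\{z_2=-z_1,\ z_4=-z_3\}$ which it contains. Put
\[
q(x)=1-x/4,\qquad P=q(|r_1z_1+r_2z_2|^2).
\]
Since $P=1$ on that torus, \eqref{eq:restrict} shows that $K=P^NK$ near the point for every $N\geq1$. As $r_1\le1$, the absolute values of the coefficients of $P$ sum to $1$, so the Fourier coefficients of $P^NK$ are bounded uniformly in $N$. It therefore suffices to show that $K(P^Nz^m)\to0$ as $N\to\infty$, for each $m$.

Let $u=F_{1,m_1}F_{2,m_2}$. By \eqref{eq:casimir} and \eqref{eq:ladder}, applying $(\Omega/T^2)^j$ to $u$ has the same effect, up to $o(1)$ in $L^2$, as multiplying the monomial $z_1^{m_1}z_2^{m_2}$ by $|r_1z_1+r_2z_2|^{2j}$. Thus
\[
\Lambda(P^Nz^m)=\lim\E\big(q(\Omega/T^2)^Nu\cdot\psi F_{3,m_3}F_{4,m_4}\big),
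\]
and by \eqref{eq:L4} we have $\limsup\|(\Omega/T^2)^ju\|_2\le\sqrt3\cdot4^j$. Put $u^\circ=u-\rho_{12}W[m_1,m_2]$. The last bound shows that the spectral measures of $\Omega/T^2$ at $u^\circ$ converge, with all their moments, to a measure $\mu$ on $[0,4]$. By Proposition \ref{prop:low}, $\mu$ has no atom at $0$. Hence
\[
\lim\|q(\Omega/T^2)^Nu^\circ\|_2^2=\int q^{2N}d\mu\longrightarrow0\qquad\text{as }N\to\infty.
\]
Proposition \ref{prop:low} also gives $\E\,\psi F_{3,m_3}F_{4,m_4}\to\E\psi\cdot\rho_{34}W[m_3,m_4]$. We conclude that
\[
\Lambda(P^Nz^m)\longrightarrow\E\psi\cdot\rho_{12}\rho_{34}\,W_{12}W_{34}(z^m)\qquad\text{as }N\to\infty.
\]
This cancels the first pairing in \eqref{eq:K}, on whose support $P=1$. The other two pairings contribute zero in the limit, because $0\le P<1$ almost everywhere with respect to each of them.
\end{proof}

\section{A quadrilinear inequality}\label{sec:quad}

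This section is independent of the preceding ones. Let $I$ be a compact subset of $\R\setminus\{0,1\}$, on which implied constants may depend. For $\lambda\in I$ and $c\in L^2(\R)$ define
\[
N_\lambda(c)=\sup\Big|\iint c(x)\,b_1(y)\,b_2(x+y)\,b_3(x+\lambda y)\,dx\,dy\Big|,
\]
the supremum being over unit vectors $b_1,b_2,b_3\in L^2(\R)$. By Cauchy--Schwarz, $N_\lambda(c)\ll\|c\|_2$.

For $v=(h,\eta)$ and $v'=(h',\eta')$ in $\R^2$, put $[v,v']=h\eta'-h'\eta$. The unitary operators $\cM(v)c(x)=e(\eta(x+\frac h2))c(x+h)$ satisfy $\cM(v)\cM(v')=e(\frac12[v,v'])\cM(v+v')$. The ambiguity function of $c$ is
\[
\cA_c(v)=\langle\cM(v)c,c\rangle=\int c(x+\tfrac h2)\overline{c(x-\tfrac h2)}\,e(\eta x)\,dx.
\]
We use two standard consequences of Plancherel's theorem \cite[Chapter 1]{Fo}. First, the Hilbert--Schmidt norm of $\int\beta(v)\cM(v)dv$ is $\|\beta\|_2$. Second, if $\|c\|_2=1$ then $p=|\cA_c|^2$ is even and
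\begin{equation}\label{eq:moyal}
0\le p\le1,\qquad\int p=1,\qquad\int p(v')e([v,v'])\,dv'=p(v).
\end{equation}
The last formula is Moyal's identity for the pair $c$, $\cM(v)c$.

The middle step of the next proof is a version of the symmetry argument in the inverse theorem for the $U^3$ norm \cite{GT}. The relation between that norm and the function $p$ is familiar from work on stabilizer states; see for example \cite{AD}.

\begin{lem}\label{lem:quad}
Let $\|c\|_2=1$ and $p=|\cA_c|^2$. For $\lambda\in I$ we have
\[
N_\lambda(c)^{64}\ll\int_{\R^2}(p*p)(v)\,p(v/\lambda)\,dv.
\]
\end{lem}

\begin{proof}
We apply the inequality $\|G\|^4\le\|GG^*\|_{HS}^2$ to three operators in turn.

First let $G$ have kernel $G(u,u')=c(x)b_1(y)$, where $u=x+y$ and $u'=x+\lambda y$. The integral defining $N_\lambda(c)$ is $O(\|G\|)$. Increasing $u$ by $(1-\lambda)h$ with $u'$ fixed moves $(x,y)$ by $(-\lambda h,h)$. Hence the Fourier transform in $u$ of the kernel $GG^*(u+\frac{1-\lambda}2h,\,u-\frac{1-\lambda}2h)$ is $|1-\lambda|\cA_c(-\lambda h,\eta)\cA_{b_1}(h,\eta)$. By Plancherel's theorem,
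\begin{equation}\label{eq:step1}
\|G\|^4\ll\int q\,|\cA_{b_1}|^2,\qquad\text{where}\quad q(h,\eta)=p(-\lambda h,\eta).
\end{equation}

Next we eliminate $b_1$. Put $\beta=q\overline{\cA_{b_1}}$, which is bounded and integrable, and let $\cB=\int\beta(v)\cM(v)dv$. The integral in \eqref{eq:step1} is $\langle\cB b_1,b_1\rangle\le\|\cB\|$. We have
\[
\|\cB\cB^*\|_{HS}^2=\iiint\beta(v+u)\overline{\beta(v)}\,\overline{\beta(v'+u)}\beta(v')\,e(\tfrac12[v-v',u])\,du\,dv\,dv'.
\]
Substituting $u=s-v-v'$ turns this into
\[
\iiint\overline{\gamma_s(v)}\,\gamma_s(v')\,e(-[v,v'])\,dv\,dv'\,ds,\qquad\gamma_s(v)=\beta(v)\beta(s-v)e(-\tfrac12[v,s]).
\]
Since $q\le1$, we have $|\gamma_s(v)|\le q(v)^{1/2}|\cA_{b_1}(v)\cA_{b_1}(s-v)|$. The square of the last factor has integral $1$ over $(v,s)$. Therefore
\begin{equation}\label{eq:step2}
\|\cB\|^4\le\|\cK\|,
\end{equation}
where $\cK$ is the operator on $L^2(\R^2)$ with kernel $q(v)^{1/2}e(-[v,v'])q(v')^{1/2}$.

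Finally, write $\tilde v=(-\lambda h,\eta)$, so that $q(v)=p(\tilde v)$ and $[\tilde v,\tilde v']=-\lambda[v,v']$. By \eqref{eq:moyal},
\[
\int q(v')e(-[v,v'])\,dv'=|\lambda|^{-1}p(\tilde v/\lambda).
\]
It follows that
\begin{equation}\label{eq:step3}
\|\cK\|^4\le\lambda^{-2}\iint p(\tilde v)p(\tilde v')\,p\Big(\frac{\tilde v-\tilde v'}\lambda\Big)^2dv\,dv'=\lambda^{-4}\int(p*p)(v)\,p(v/\lambda)^2\,dv.
\end{equation}
Combine \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, and use $p\le1$.
\end{proof}

We now average over $\lambda$.

\begin{lem}\label{lem:average}
Let $\|c\|_2=1$. For any $B,S>0$ we have
\[
\int_IN_\lambda(c)^{64}\,d\lambda\ll\frac{B^2}S+\sup_{h^2+\eta^2=B^2}\int_\R|\cA_c(\tau h,\tau\eta/S)|^2e^{-\pi\tau^2}d\tau.
\]
\end{lem}

\begin{proof}
Put $V(v)=\int p(\tau v)e^{-\pi\tau^2}d\tau\le1$. Then $\int_Ip(v/\lambda)d\lambda\ll V(v)$, so by Lemma \ref{lem:quad} the left hand side is $O(\int(p*p)V)$. Since $\tau\mapsto\cM(\tau v)$ is a unitary group, $\tau\mapsto p(\tau v)$ is positive definite. It is therefore the Fourier transform of a probability measure $\mu_v$, and
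\[
V(sv)=\int e^{-\pi s^2x^2}d\mu_v(x)
\]
is non-increasing in $s>0$. So outside the ellipse $h^2+S^2\eta^2\le B^2$, the function $V$ is at most its supremum on the boundary. There we use $\int p*p=1$. Inside the ellipse, whose area is $\pi B^2/S$, we use $p*p\le1$.
\end{proof}

\section{The off-diagonal contribution}

\subsection{The cross-ratio}
At an off-diagonal point put $\ell_j=ir_jz_j$, regarded as a vector in $\R^2$. The tangent plane to $\Sigma$ is $\{u\in\R^4:\sum u_j\ell_j=0\}$. Define
\[
\lambda=\frac{(\ell_1\wedge\ell_4)(\ell_2\wedge\ell_3)}{(\ell_1\wedge\ell_3)(\ell_2\wedge\ell_4)}\in\R\setminus\{0,1\}.
\]
There are linear coordinates $(x',y')$ on $\R^2$ in which $\ell_1\cdot x=x'$, while $\ell_2\cdot x$, $\ell_3\cdot x$, $\ell_4\cdot x$ are nonzero multiples of $y'$, $x'+y'$, $x'+\lambda y'$. So, locally uniformly in the point,
\begin{equation}\label{eq:change}
\Big|\int_{\R^2}\prod_{j=1}^4c_j(\ell_j\cdot x)\,dx\Big|\ll N_\lambda(c_1)\|c_2\|_2\|c_3\|_2\|c_4\|_2.
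\end{equation}

Let $D=|r_1z_1+r_2z_2|^2$ be the squared length of a diagonal of the quadrilateral. The two triangles into which this diagonal cuts it are non-degenerate. Hence $(\theta_1,D)$ are local coordinates on $\Sigma$, and locally $\lambda$ depends only on $D$.

\begin{lem}\label{lem:cross}
The off-diagonal points at which $\lambda'(D)=0$ form finitely many orbits.
\end{lem}

\begin{proof}
Let $\mu_j$ be the cotangent of the angle from $r_1z_1+r_2z_2$ to $z_j$. Then
\begin{equation}\label{eq:cross}
(\mu_1-\mu_4)(\mu_2-\mu_3)=\lambda\,(\mu_1-\mu_3)(\mu_2-\mu_4).
\end{equation}
By the law of cosines, for a suitable choice of the square root,
\[
\mu_1,\mu_2=\frac{r_1^2-r_2^2\pm D}{\sqrt{4Dr_1^2-(D+r_1^2-r_2^2)^2}},
\]
and $\mu_3,\mu_4$ are given by the same formula with $r_3,r_4$. Thus $D$ and two signs determine the orbit, and $\lambda$ is one of at most four branches of algebraic functions of $D$. It suffices to show that $\lambda$ is not constant on an interval. If it were, \eqref{eq:cross} would persist, with this nonzero constant, under analytic continuation to $D\to i\infty$. In that limit each of the pairs $\{\mu_1,\mu_2\}$ and $\{\mu_3,\mu_4\}$ tends to $\{i,-i\}$. So exactly one side of \eqref{eq:cross} tends to zero, which is a contradiction.
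\end{proof}

\subsection{Narrow beams}
We extend $Z_j$ to $L^2(\T)$ by putting $Z_j(a)=\sum_{|m|\le M}\hat a(m)F_{j,m}$. Here $M\to\infty$ so slowly that, for all indices of size at most $M$, the moments in \eqref{eq:Lambda} and the second and fourth moments of each family $(F_{j,m})_m$ are within $M^{-3}$ of their limits. Then $\|Z_j(a)\|_4\ll\|a\|_2$ uniformly in $n$. Furthermore the limits \eqref{eq:wick1} with $\psi=1$,
\[
\E Z_j(a)Z_j(b)\to W(a,b)\qquad\text{and}\qquad\E\,\psi\prod_jZ_j(a_j)\to\Lambda(a_1\otimes\dots\otimes a_4)
\]
now hold for all functions in $L^2(\T)$.

Fix an even smooth $w\ge0$ supported on $[-1,1]$, with $w(0)>0$ and $\|w\|_2=1$. Let $0<\delta<\frac14$ and let $S$ be large; both are independent of $n$. For $\phi\in\T$ and $y\in\R$ define
\[
a_{\phi,y}(\theta)=\delta^{-\frac12}w\Big(\frac{\theta-\phi}\delta\Big)e\Big(y\,\frac{\theta-\phi}\delta\Big),\qquad
c_{j,\phi}(y)=S^{-\frac12}w\Big(\frac yS\Big)Z_j(a_{\phi,y}).
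\]
At each point of $Y$, the function $c_{j,\phi}$ is smooth and supported on $[-S,S]$. Both $a_{\phi,y}$ and $\partial_ya_{\phi,y}$ are bounded in $L^2(\T)$. By Minkowski's inequality,
\begin{equation}\label{eq:cnorm}
\E\|c_{j,\phi}\|_2^4+\E\|c_{j,\phi}'\|_2^4\ll1
\end{equation}
uniformly in all the parameters.

\begin{lem}\label{lem:beam}
For a compact set $I\subset\R\setminus\{0,1\}$ we have, uniformly in $\phi$ and $\delta$,
\[
\limsup\ \E\int_IN_\lambda(c_{1,\phi})^4\,d\lambda\ll S^{-\frac1{176}}.
\]
\end{lem}

\begin{proof}
Write $c=c_{1,\phi}$, $\Xi(y)=Z_1(a_{\phi,y})$ and $\cA(h,\eta)=\cA_c(h,\eta/S)$. Let $k(y)=\int w(u)^2e(yu)du$, a Schwartz function with $k(0)=1$. We have $\E\,\Xi(y)\overline{\Xi(y')}\to k(y-y')$, and $\E\,\Xi(y)\Xi(y')\to0$ because $\delta<\frac14$. By \eqref{eq:wick1}, the covariance of the values of $\Xi(y+\frac h2)\overline{\Xi(y-\frac h2)}$ at $y$ and at $y'$ tends to $|k(y-y')|^2$. Hence in the limit $\cA(h,\eta)$ has variance $O(1/S)$, and its mean is
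\[
k(h)\int w\Big(u+\frac h{2S}\Big)w\Big(u-\frac h{2S}\Big)e(\eta u)\,du=k(h)k(\eta)+O(1/S).
\]
So, uniformly in $h$ and $\eta$,
\begin{equation}\label{eq:variance}
\limsup\E\,|\cA(h,\eta)-k(h)k(\eta)|^2\ll1/S.
\end{equation}

Put $B=S^{1/11}$. Let $\cG\subset Y$ be the set on which $|\cA(h,\eta)-k(h)k(\eta)|\le1/B$ throughout the disc of radius $B^2$ about the origin. The gradient of $\cA$ is $O(\|c\|_2^2+\|c'\|_2^2)$, which by \eqref{eq:cnorm} is at most $B$ outside a set of measure $O(1/B)$. Choose a net in the disc whose spacing is a small multiple of $B^{-2}$. It has $O(B^8)$ points. Applying \eqref{eq:variance} and Chebyshev's inequality at each of them, we find that the complement of $\cG$ has measure
\[
O(1/B+B^8\cdot B^2/S)+o(1)=O(1/B)+o(1).
\]
Since $\|c\|_2^2=\cA(0,0)$, we have $N_\lambda(c)^4\ll1+|\cA(0,0)-1|^2$. So the complement of $\cG$ contributes $O(1/B)$ to the limit superior.

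On $\cG$ we have $\|c\|_2\asymp1$, and for $h^2+\eta^2=B^2$,
\[
\int|\cA(\tau h,\tau\eta)|^2e^{-\pi\tau^2}d\tau\ll\int|k(\tau h)k(\tau\eta)|^2d\tau+B^{-2}+e^{-B^2}\ll1/B.
\]
Lemma \ref{lem:average} gives $\int_IN_\lambda(c)^{64}d\lambda\ll1/B$. By H\"older's inequality, $\int_IN_\lambda(c)^4d\lambda\ll B^{-1/16}$ on $\cG$.
\end{proof}

\subsection{Vanishing of the off-diagonal}

\begin{prop}\label{prop:off}
The distribution $K$ vanishes near every off-diagonal point with $\lambda'(D)\ne0$.
\end{prop}

\begin{proof}
Near such a point $K=\Lambda$. Parametrize a small piece of $\Sigma$, on which \eqref{eq:restrict} holds and $\lambda'\neq0$, as $s\mapsto P(s)\in\T^4$. Here $s=(\phi,D)$ and $P_1(s)=\phi$. Let $\chi(s)$ be smooth and compactly supported in this chart. Define a test function on $\T^4$ by
\[
\Phi_\delta(\theta)=\int\chi(s)\,S^{-2}\int_{\R^2}\prod_{j=1}^4w\Big(\frac{\ell_j\cdot x}S\Big)a_{P_j(s),\,\ell_j\cdot x}(\theta_j)\,dx\,ds,
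\]
where $\ell_j=\ell_j(s)$. We evaluate $\Lambda(\Phi_\delta)$ in two ways.

On the one hand, by dominated convergence,
\[
\Lambda(\Phi_\delta)=\lim\int\chi(s)\,\E\Big(\psi\int_{\R^2}\prod_{j=1}^4c_{j,P_j(s)}(\ell_j\cdot x)\,dx\Big)ds.
\]
By \eqref{eq:change}, \eqref{eq:cnorm} and H\"older's inequality, the expression under the limit is
\[
\ll\iint|\chi(\phi,D)|\,\big(\E\,N_{\lambda(D)}(c_{1,\phi})^4\big)^{\frac14}\,dD\,d\phi.
\]
The function $c_{1,\phi}$ does not depend on $D$. We may therefore change variable from $D$ to $\lambda$ and apply H\"older's inequality and Lemma \ref{lem:beam}. The integrand in $\phi$ is uniformly bounded, so Fatou's lemma gives
\begin{equation}\label{eq:small}
\Lambda(\Phi_\delta)\ll S^{-\frac1{704}},
\end{equation}
with an implied constant independent of $\delta$ and $S$.

On the other hand, we can write
\[
\Phi_\delta(\theta)=\delta^{-2}\int\chi(s)\,G_s\Big(\frac{\theta-P(s)}\delta\Big)ds,
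\]
where
\[
G_s(u)=\prod_jw(u_j)\int_{\R^2}\prod_jw(\ell_j\cdot x)\ e\Big(S\,x\cdot\sum_ju_j\ell_j\Big)dx.
\]
Restricting to $\Sigma$ gives
\[
\Phi_\delta(P(s))=\int_{\R^2}\chi(s+\delta s')\,G_{s+\delta s'}\Big(\frac{P(s)-P(s+\delta s')}\delta\Big)ds'.
\]
Since $P$ is an embedding, $s'$ is confined to a fixed bounded set. The integrand is smooth in $(s,s',\delta)$, up to and including $\delta=0$. At $\delta=0$ the argument of $G$ is the tangent vector $u=-dP_s(s')$, for which $\sum u_j\ell_j=0$. So as $\delta\to0$ with $S$ fixed, $\Phi_\delta|_\Sigma$ converges in $C_c^\infty$ to $\chi J$, where
\[
J(s)=\int_{\R^2}\prod_jw\big(dP_s(s')_j\big)\,ds'\int_{\R^2}\prod_jw(\ell_j\cdot x)\,dx.
\]
The function $J$ is smooth, positive and independent of $S$. By \eqref{eq:restrict} and \eqref{eq:small} we have $\kappa(\chi J)\ll S^{-1/704}$. Letting $S\to\infty$ gives $\kappa(\chi J)=0$. Since $\chi$ is arbitrary, $\kappa=0$.
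\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Proposition \ref{the-prop}]
By Proposition \ref{prop:single}, the measures with densities $F_j^4$ are tight and converge weakly to three times the uniform probability measure. So for $\psi$ as in the statement and $\psi_0\in C_c^\infty(X)$, we have
\[
\limsup|\E(\psi-\psi_0)F_1\cdots F_k|\le\lim\E\,|\psi-\psi_0|\Big(1+\sum_jF_j^4\Big)\le13\,\E|\psi-\psi_0|.
\]
We may therefore assume that $\psi\in C_c^\infty(X)$.

We use induction on $k$, starting from the empty product. Let $T=\max t_j$, and order the functions so that $t_j/T\to r_j>0$ for $j\le l$, while $t_j=o(T)$ for $j>l$. Then
\[
\Psi=\psi F_{l+1}\cdots F_k
\]
satisfies \eqref{eq:slow} with $l$ in place of $k$. Let $\Lambda$ be the distribution on $\T^l$ attached to $F_1,\dots,F_l$ and $\Psi$. The limit that we seek is $\Lambda(1)$.

If $l=1$, then $\Lambda=0$ by \eqref{eq:killed}. The same argument with the weight $F_j$ shows, for any value of $l$, that $\rho_{ij}=0$ whenever $i\le l<j$. So the asserted limit is zero when $l$ is odd. If $l=3$, then $\Sigma$ is the set of triangles with given sides. This consists of at most two orbits, and $\Lambda=0$ by Lemma \ref{lem:thin}.

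If $l=2$, choose $\epsilon\to0$ so slowly that $\|\nabla\Psi\|_2^2=o(\epsilon T^2)$. Then $\Psi=\Pi\Psi+o(1)$ in $L^2$, and Proposition \ref{prop:low} gives $\E\,\Psi F_1F_2=\rho_{12}\,\E\Psi+o(1)$. The induction hypothesis evaluates $\E\Psi$, and we obtain the asserted limit.

If $l=4$, consider the distribution $K$ of \eqref{eq:K}. By Propositions \ref{prop:diag} and \ref{prop:off}, Lemma \ref{lem:cross}, and the description of $\Sigma$ in Section \ref{sec:decomp}, it is supported on finitely many orbits. By Lemma \ref{lem:thin} it is zero, and evaluating it at $1$ gives
\[
\Lambda(1)=\E\psi\cdot(\rho_{12}\rho_{34}+\rho_{13}\rho_{24}+\rho_{14}\rho_{23}).\qedhere
\]
\end{proof}

By Lemma \ref{lem:reduction}, this proves Theorem \ref{thm:main}.

\end{document}
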